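\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newcommand\N{\mathbb N}
\newcommand\Z{\mathbb Z}
\newcommand\R{\mathbb R}
\newcommand\Mon{\operatorname{Mon}}
\newcommand\val{\operatorname{val}}

\begin{document}
\title[Finite ramification and dominoes on self-similar graphs]{Finite ramification, monadic second-order logic and the domino problem on self-similar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine which finitely generated, contracting, recurrent self-similar groups have a Schreier graph with decidable monadic second-order theory: exactly those whose limit space is finitely ramified. For these groups the domino problem is decidable on every orbit. In the other direction, if the limit space is not finitely ramified and no two points disconnect it, then the domino problem is undecidable on every regular orbit. For recurrent groups this settles a conjecture of Bartholdi, except for one implication in the presence of cut pairs.
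\end{abstract}
\maketitle

\section{Introduction}
Let $\Gamma$ be a graph with edges labelled by a finite set $A$. Its \emph{domino problem} takes a finite set $B$ of colours and a \emph{tileset} $\Theta\subseteq B\times A\times B$, and asks whether the vertices can be coloured so that every edge, read as (colour, label, colour), lies in $\Theta$. This is a sentence of monadic second-order logic, so the problem is decidable whenever the monadic second-order theory $\Mon(\Gamma)$ is. On the square grid it is undecidable~\cite{Be}.

Following work of Barbieri and Sablik~\cite{BS}, Bartholdi~\cite{Ba} studied both questions on the Schreier graphs $\Gamma_\xi$ of a self-similar group $G$; the vertex set of $\Gamma_\xi$ is the orbit of a ray $\xi\in S^\N$. For $G$ post-critically finite, he proved that the domino problem is decidable, and that $\Mon(\Gamma_\xi,\xi)$ is decidable if $\xi$ is eventually periodic. He conjectured that, for contracting $G$, three properties are equivalent: decidability of the domino problem on all Schreier graphs, decidability of their monadic second-order theories, and finite ramification of the limit space.

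Throughout, $G$ is finitely generated, contracting and recurrent, see~\S\ref{s:ss}. Iterated monodromy groups of post-critically finite rational maps are examples; their limit spaces are the Julia sets. Finite ramification is left somewhat informal in~\cite{Ba}. We call a space \emph{finitely ramified} if every point has arbitrarily small neighbourhoods with finite boundary.

\subsection{Decidability results}
We first find the exact range of Bartholdi's theorem on monadic second-order logic.
\begin{mainthm}[see~\S\ref{s:dec}]\label{thm:A}
The following are equivalent:
\begin{enumerate}
\item the limit space of $G$ is finitely ramified;
\item some, equivalently every, graph $\Gamma_\xi$ has finite treewidth;
\item some $\Gamma_\xi$ has decidable monadic second-order theory;
\item for every ray $\xi$, the theory $\Mon(\Gamma_\xi,\xi)$ is reducible to the monadic second-order theory of the infinite word $\xi$.
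\end{enumerate}
If they hold, the domino problem on $\Gamma_\xi$ is decidable for every $\xi$.
\end{mainthm}
Post-critically finite groups satisfy (1). So does, for instance, the extension of the Hanoi tower group by the letterwise permutations of its alphabet, which is not post-critically finite. Statement (4) also goes beyond periodic rays: it gives decidability for all morphic $\xi$, by~\cite{CT}.

\subsection{Undecidability results}
Call a graph \emph{coarsely $3$-connected} if for every $r$ there is a bound $\ell(r)$ on the size of the finite vertex sets whose outer boundary is covered by two balls of radius $r$. A ray is \emph{regular} if every element fixing it fixes a neighbourhood of it pointwise. Regular rays form a residual set.
\begin{mainthm}[see~\S\ref{s:undec}]\label{thm:B}
Assume that some $\Gamma_\xi$ is coarsely $3$-connected; this holds if no two points disconnect the limit space. Then, for every regular ray $\xi$, the domino problem on $\Gamma_\xi$ is decidable if and only if the limit space is finitely ramified.
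\end{mainthm}
The hypothesis allows a dense set of local cut points, and these are the main difficulty. We enforce the hierarchical structure of the graph by local rules, in the tradition of~\cite{Mo,GS,DRS}, with wires arranged like the nested coloured covers of~\cite{LS}. But a cut point transmits only boundedly many bits, while unboundedly many levels of the hierarchy cross it. We let most levels skip their checks there, and show that one illegitimate skip would force exponentially many others. The computation is then stored in real numbers, an idea of Kari~\cite{Ka} that Bartholdi~\cite{Ba2} extended to towers of graphs.

\subsection{Some remarks on the conjecture}
Two restrictions on the conjecture are unavoidable. Some assumption such as recurrence is needed: the odometer acting on the first coordinate of $S=\{0,1\}^2$ has lines as Schreier graphs, and its limit space is the product of a circle and a Cantor set. Also, the statement on monadic second-order logic cannot hold for all rays: the rooted Schreier graphs of the Hanoi tower group are pairwise non-isomorphic, so they have uncountably many theories.

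For recurrent groups, with the logical statement read on eventually periodic rays, Theorem~\ref{thm:A} proves every part of the conjecture except that a decidable domino problem forces finite ramification. Theorem~\ref{thm:B} proves that part for coarsely $3$-connected graphs. We do not know how to remove this hypothesis.

For bounded groups, ends of Schreier graphs are related to cut points in~\cite{BDN}, and further decidability results appear in~\cite{Ba3}.

\section{Self-similar graphs and spaces}\label{s:ss}
We refer to~\cite{Ne} for the background. The group $G$ acts faithfully on $S^\N$, with $\#S\ge2$, and $g(u\eta)=g(u)\,g|_u(\eta)$ for finite words $u$, where the \emph{section} $g|_u$ lies in $G$. It is \emph{recurrent} if for all $x,y\in S$ and $h\in G$ some $g\in G$ has $g(x)=y$ and $g|_x=h$. It is \emph{contracting} if some finite set contains all sufficiently deep sections of each element; the smallest such set is the \emph{nucleus} $N$. The nucleus generates $G$, contains $1$, and is closed under inverses and sections. Each of its elements is the section at a letter of an element of $N$.

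We view a $G$-set as a graph with edges $v\to av$ labelled by $a\in N$. We write $|g|$ for word length and $B(v,r)$ for balls, and call vertices \emph{adjacent} if their distance is at most $1$. The \emph{label} of a path is the element of $G$ that it spells. The graph on $S^n$ is connected and is denoted $\Gamma_n$.

The limit space $J$ is a finite-to-one quotient of $S^{-\N}$. It is compact, metrizable, connected and locally path connected. The \emph{tile} $T_u$ is the image of $S^{-\N}u$. Diameters of tiles tend to $0$ with their level, and two tiles of level $n$ meet exactly when their indices are adjacent in $\Gamma_n$~\cite[Chapter~3]{Ne}. Hence the level-$n$ tiles meeting a path in $J$ span a connected subgraph of $\Gamma_n$. Replacing $S$ by a power of itself changes neither $N$, nor $J$, nor the Schreier graphs.

\subsection{Towers}
If $V$ is a $G$-set, so is $S\times V$, by $g(x,v)=(g(x),g|_xv)$. A \emph{tower} is a sequence of transitive $G$-sets $\Gamma^0,\Gamma^1,\dots$, its \emph{levels}, with $\Gamma^k=S\times\Gamma^{k+1}$. The projection $\sigma\colon\Gamma^k\to\Gamma^{k+1}$ sends \emph{children} to their \emph{parent}; we also write $\sigma$ for the shift on rays. Every vertex has an \emph{address} in $S^\N$, whose first $n$ letters form its \emph{$n$-prefix}. These depend equivariantly on the vertex.

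By recurrence the orbits $G\sigma^k\xi$ form a tower. So do the \emph{germ graphs} $\Gamma(\sigma^k\eta)$, where $\Gamma(\eta)=G/G^0_\eta$ and $G^0_\eta$ consists of the elements acting trivially near $\eta$; we call this a \emph{germ tower}. In any tower, the stabilizer of a vertex with address $\eta$ lies between $G^0_\eta$ and the stabilizer of $\eta$. By contraction these two groups differ by an index at most $\#N$.

If $\xi$ is regular then $\Gamma_\xi=\Gamma(\xi)$. Since orbits are dense, every ball of a germ graph maps to every Schreier graph, preserving labels and arbitrarily long prefixes. In particular all regular rays have the same domino problem.

\begin{lem}\label{lem:basic}
After replacing $S$ by a power, the following hold.
\begin{enumerate}
\item In every tower $d(\sigma v,\sigma v')\le\lceil d(v,v')/\lambda\rceil$ with $\lambda=2$, and further powers make $\lambda$ as large as we wish. Balls have uniformly polynomial growth.
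\item There is $c\ge1$ with the following property. For all $m$, all $u,u'\in S^m$ and all $a\in N$, there is a word $g$ over $N$ with $g(u)=u'$ and $g|_u=a$, all of whose partial products have sections at $u$ of length at most $c$.
\item For every $R$ there is $j(R)$ such that, if $j\ge j(R)$ and a path with label $g$ starts at $u\in\Gamma_j$ and stays in $B(u,R)$, then $g|_u$ has length at most $R+1$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Choose the power so that elements of length at most $\lambda$ have their sections at letters in $N$. A ball of radius $2^m$ then lies in the $\sigma^m$-preimage of a ball of radius $1$.

(2) For $m=1$ recurrence gives words of length at most some $c_1$. Start with the edge $\pi_m$ from $1$ to $a$ in $G$. Obtain a path $\pi_{i-1}$ in $S^{m-i+1}\times G$ by replacing each edge of $\pi_i$ by one of these words, with the required endpoints. By (1) and induction, $\sigma^i\pi_0$ stays within $c_1$ of $\pi_i$. So $c=c_1+1$ works.

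(3) Let $T$ be the tuple of elements of length at most $2R+1$ that fix $u$. Then $g\in g'\langle T\rangle$ with $|g'|\le R$. If $j$ is large, $T$ has the same tuple of sections at two distinct prefixes $w$ and $ww'$ of $u$. Every element of $\langle T\rangle|_w$ then fixes $w'$ and is its own section there, so it lies in $N$. Thus $\langle T\rangle|_u\subseteq N$.
\end{proof}

Fix the words in (2). We call the paths that they define \emph{lifts}. A lift joins any given point of the fibre $\sigma^{-m}(y)$ to any given point of $\sigma^{-m}(ay)$, inside $\sigma^{-m}B(y,c)$. Paths are lifted edge by edge, a trivial path counting as an edge labelled $1$. The constant $c$ remains valid for all powers of $S$.

\section{Decidability results}\label{s:dec}
\subsection{Treewidth}
Say that $G$ has \emph{bounded cuts} if, for all $j$ and all non-adjacent $u,u'\in S^j$, there is $K$ such that for every $m$ some set of at most $K$ vertices meets all paths from $S^mu$ to $S^mu'$ in $\Gamma_{m+j}$.

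\begin{lem}\label{lem:cuts}
The limit space is finitely ramified if and only if $G$ has bounded cuts.
\end{lem}
\begin{proof}
Let $J$ be finitely ramified. By compactness $T_u$ has an open neighbourhood with finite boundary $F$ whose closure misses $T_{u'}$. Lifts join any two points of a tile $T_w$ by arbitrarily fine chains in the compact set $\bigcup_{d(w,w')\le c}T_{w'}$, so $T_w$ lies in one component of this set. A path from $S^mu$ to $S^mu'$ must therefore come within distance $c$ of a tile meeting $F$. Boundedly many vertices do so.

Conversely, the tiles of a sequence of bounded cuts converge, along a subsequence, to a finite set. This set meets every path in $J$ from $T_u$ to $T_{u'}$. Given $z\in J$, cover the spheres of radii $\epsilon$ and $2\epsilon$ about $z$ by small tiles. We get a finite set $F$ meeting all paths between the two spheres. The component of $z$ in $J\setminus(F\setminus\{z\})$ is then open, lies within $2\epsilon$ of $z$, and has finite boundary.
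\end{proof}

\begin{lem}\label{lem:wide}
Suppose that $G$ does not have bounded cuts. For all $R,M$ there is $m$ such that, in every tower, $\Gamma^0$ contains $M$ disjoint paths that start in one fibre $\sigma^{-m}(y)$, stay over $B(y,R)$, and end over its boundary sphere. Moreover $\Gamma^0$ has infinite treewidth.
\end{lem}
\begin{proof}
By Menger's theorem there are arbitrarily many disjoint paths from $S^{m'}u$ to $S^{m'}u'$, for suitable large $m'$. Pull them back through the covering $\Gamma^0\to\Gamma_{m'+j}$, starting in one fibre of $\sigma^{m'}$. The $\sigma^{m'}$-images of the two ends of each path are non-adjacent, so their $\sigma^{m'-i}$-images are more than $2^i$ apart. Take $2^i\ge R$ and $m=m'-i$, keep the paths starting in the most popular of $\#S^i$ fibres, and truncate them.

Now let $R=k(2c+1)$ and let $M$ be large. Then $k$ of the paths, $P_1,\dots,P_k$, all visit the fibres over the same vertices $y_1,\dots,y_k$, where $d(y,y_i)=i(2c+1)$. Lifts place these fibres in disjoint connected sets $Q_i$. The connected sets $P_i\cup Q_j$ meet pairwise, so in any tree decomposition some bag meets them all. That bag has at least $k$ vertices.
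\end{proof}

The next step replaces arbitrary cuts by regular ones.
\begin{lem}\label{lem:regular}
Suppose that $G$ has bounded cuts. There is a regular, prefix-closed language $\mathcal W\subseteq S^*$, with boundedly many words of each length, that has the following property. Let $Z_n$ be the set of vertices of $\Gamma_\xi$ whose $n$-prefix is in $\mathcal W$. Then every path avoiding $Z_n$ has $\sigma^n$-image of diameter at most $2$.
\end{lem}
\begin{proof}
Let $j=j(1)$, fix non-adjacent $u,u'\in S^j$, and take a cut of size at most $K$ in $\Gamma_{m+j}$. Colour the cut $*$, the vertices reachable from $S^mu$ without meeting it $0$, and the others $1$. For $0\le i\le m$, colour $w\in S^{i+j}$ by $0$ or $1$ if all of $S^{m-i}w$ has that colour, and by $*$ otherwise.

Using lifts, every star is within $c$ of a suffix of a word of the cut, so each level has boundedly many stars. No edge joins $0$ to $1$, because each edge is the image of an edge of $\Gamma_{m+j}$. No word ending in $u$ has colour $1$, and none ending in $u'$ has colour $0$.

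The \emph{state} of a level is the isomorphism type of the labelled graph formed by the edges at its stars, with the colours and the length-$j$ suffixes of its vertices. There are boundedly many states. The state, together with the colours given to the words $xw$ for $x\in S$ and starred $w$, determines the next state and whether the conditions above still hold. For large $m$ a state repeats, and we continue periodically from there. This colours all levels. The stars form a cut of bounded size on each level, and they form a regular language.

Let $\mathcal W$ consist of the words of length at most $j$ and of the prefixes of stars, for all pairs $u,u'$. A prefix of a word in a regular language extends to a word of that language by boundedly many letters, so $\mathcal W$ has boundedly many words of each length. Along a path avoiding $Z_n$, the last $j$ letters of the $n$-prefix stay adjacent to their initial value. Lemma~\ref{lem:basic}(3) concludes.
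\end{proof}

\subsection{Monadic second-order logic}
\begin{prop}\label{prop:mso}
If $G$ has bounded cuts, then for every $\xi$ the graph $\Gamma_\xi$ has finite treewidth and decidable domino problem, and $\Mon(\Gamma_\xi,\xi)$ reduces to $\Mon(\N,<,\xi)$.
\end{prop}
\begin{proof}
The sets $Z_n$ decrease, and $Z_0$ contains all vertices. An \emph{$n$-cell} is a class of edges under the equivalence generated by sharing a vertex outside $Z_n$. Its $\sigma^n$-image has diameter at most $4$, and it has a vertex in $Z_n$. The $0$-cells are single edges. An $(n+1)$-cell is a union of boundedly many $n$-cells, which meet only in $Z_n$.

Let $X_n$ be the union of the $n$-cells having a vertex of $Z_n$ over $B(\sigma^n\xi,10)$. The $X_n$ increase and exhaust $\Gamma_\xi$. Form a tree from the ray $X_0,X_1,\dots$ as follows. Attach to $X_0$ its edges, to $X_{n+1}$ its $n$-cells not in $X_n$, and to each attached $(n+1)$-cell its $n$-cells. The bag of a node of index $n$ is its set of vertices in $Z_{\max(n-1,0)}$. This is a tree decomposition of bounded width.

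We check that it is described by finite data. As $\mathcal W$ is regular, its words of each length $n$ can be numbered so that the map
\[\text{number of }wx\longmapsto(\text{number of }w,\ x)\qquad(x\in S)\]
is eventually periodic in $n$; the lexicographic numbering will do. A triple $(i,y,a)$ \emph{names} the $n$-cell containing the $a$-edge leaving $wy$, where $w$ is the $i$th word of length $n$. Let $\beta(y)$ be the isomorphism type of the labelled ball $B(y,30)$. It determines $\beta$ on the children of all vertices of $B(y,14)$.

For each $n$, a finite table $E_n$ tells from $\beta(y)$ which triples near $y$ name the same cell. The table $E_n$ and the map above determine how $(n+1)$-cells are assembled from $n$-cells, and hence determine $E_{n+1}$. So all these data are eventually periodic in $n$. They also determine how $X_{n+1}$ is assembled, given the letter $\xi_{n+1}$ and the type $\beta_{n+1}=\beta(\sigma^{n+1}\xi)$.

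Number the entries of each bag. Label the tree by the entries shared between neighbouring bags, by the edges at its leaves, and by the position of $\xi$. The labelled tree is then the unfolding, from $X_0$, of a directed graph on finitely many copies of $\N$. This graph is definable in $(\N,<,\xi)$, since an automaton recognizes whether a given element fixes $\sigma^n\xi$. The theory of an unfolding reduces to that of the graph unfolded~\cite{CW}. Finally $(\Gamma_\xi,\xi)$ is interpretable in finitely many copies of the tree: its vertices are the classes of bag entries under the transitive closure of sharing. This gives the reduction.

The construction uses only the sequence $(\xi_n,\beta_n)$, and $X_n$ depends up to isomorphism only on $n$ and $\beta_n$. Choose a type $\beta$ occurring infinitely often, and a segment of the sequence, of some length $d\ge1$, between two of its occurrences. Choose $m$ with $\beta_m=\beta$ such that $\beta_n=\beta$ for infinitely many $n\equiv m\pmod d$. Follow the sequence up to $m$, then repeat the segment forever. The new sequence is eventually periodic, so it defines a graph with decidable theory. This graph shares infinitely many $X_n$ with $\Gamma_\xi$, so by compactness it has the same domino problem.
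\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Lemma~\ref{lem:cuts} and Proposition~\ref{prop:mso}, (1) implies (2) for all $\xi$, (4) and the last assertion. A constant ray shows that (4) implies (3). A graph of bounded degree with decidable monadic second-order theory has finite treewidth~\cite{Se,KL}. By Lemmas~\ref{lem:wide} and~\ref{lem:cuts}, finite treewidth of one $\Gamma_\xi$ implies (1).
\end{proof}

\section{Undecidability results}\label{s:undec}
We first locate the cut points of the graph and surround them by small \emph{zones}. We then show that a tileset on the bottom level of a tower can simulate all levels at once, with their zones removed. Finally we encode Post's correspondence problem in what remains.

\subsection{Cut points}
\begin{lem}\label{lem:3conn}
If no two points disconnect $J$, then every $\Gamma_\xi$ is coarsely $3$-connected. If one $\Gamma_\xi$ is coarsely $3$-connected, then so are all germ graphs, with a common function $\ell$.
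\end{lem}
\begin{proof}
Let $F$ be a large finite set, in a level of a tower, with boundary in two balls of radius $r$. It has boundedly many components, so we may assume it connected. Let $j$ be least such that $\sigma^jF$ has diameter at most $4c+3$. Then $j$ is large, so $\sigma^{j-1}$ maps each ball to a set of diameter at most $1$. Some vertex of $\sigma^{j-1}F$ is at distance more than $c$ from both these sets. Using lifts, $F$ contains its whole fibre.

If $F$ lies in a germ graph, map a large ball around it to $\Gamma_\xi$, preserving long prefixes. The image of $F$ has at least $\#S^{j-1}$ vertices, and its boundary lies in two $r$-balls. This proves the second statement.

For the first, suppose that $F$ can be arbitrarily large. Choose $e$ with $\#S^e>\#\sigma^jF$ for all such $F$. The image $F'$ of $F$ in $\Gamma_{j+e}$ contains some $S^{j-1}u$, misses some $S^ju'$, and has boundary in two $r$-balls. Along a subsequence $u,u'$ are constant and the tiles of the two balls converge to points $z_1,z_2\in J$. Tiles are infinite, so a path in $J\setminus\{z_1,z_2\}$ joins $T_u$ to $T_{u'}$. For large $j$ the tiles along it connect $F'$ to its complement while avoiding its boundary, a contradiction.
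\end{proof}

From now on we assume the hypothesis of Theorem~\ref{thm:B}. A \emph{limit tower} is a limit, level by level, of the pointed germ towers of a convergent sequence of rays. Its levels are coarsely $3$-connected with the same $\ell$. Put
\[r=2c+6,\qquad r_1=r+\ell(r+1)+2.\]
If a subset of $B(v,r+1)$ is removed, all finite components of the rest lie in $B(v,r_1-1)$. Let $P$ be the set of addresses of those vertices $v$, in limit towers, for which the complement of $B(v,r)$ has at least two infinite components.

\begin{lem}\label{lem:P}
The set $P$ is finite and $\sigma P\subseteq P$. If $\Gamma(\eta)$ has several ends, then $\sigma^m\eta\in P$ for large $m$.
\end{lem}
\begin{proof}
If $B(v,R)$ separates two infinite components, then so does $B(\sigma v,R')$ for every $R'\ge\lceil R/2\rceil+c$, because a path avoiding the second ball lifts to a path avoiding the first. This gives all assertions but finiteness.

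Suppose that $P$ is infinite. Take many of its rays, with witnesses $v_i$, and $m$ such that their $m$-prefixes differ. Let $R=r+c+1$. The graph $\Omega=\sigma^{-m}B(y,R+c)$ depends only on the isomorphism type of the ball. So we may assume that arbitrarily many $v_i$ lie over the centre $y$ of a single such $\Omega$.

Each fibre over the sphere of radius $R$ is connected up by lifts in $\Omega$ that avoid all the balls $B_i=B(v_i,r)$. The components of $\Omega\setminus B_i$ thus partition this sphere, into at least two classes. We may assume that $B_1$ and $B_2$ give the same partition and that $d(v_1,v_2)>\ell(r)+2r+1$.

Take $y',y''$ in different classes, and a path in $\Omega$ between their fibres. It meets both balls, say $B_1$ first. It meets $B_2$ last, for otherwise $B_2$ would not separate its ends. Some part of it runs from $B_1$ to $B_2$ inside a component $F$ of $\Omega\setminus(B_1\cup B_2)$. A fibre over the sphere that met $F$ would be in the class of $y''$ for $B_1$ and in the class of $y'$ for $B_2$, which is impossible. So $F$ lies over the inside of the sphere. Its boundary in the whole graph is then contained in $B_1\cup B_2$, although $\#F>\ell(r)$.
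\end{proof}

A tiling will have to guess addresses. The next lemma says how far the graph determines them. Write $\eta\approx\eta'$ if $G^0_\eta=G^0_{\eta'}$.
\begin{lem}\label{lem:rigid}
\begin{enumerate}
\item For every $m$ there is $C(m)$ such that, for all rays $\eta,\zeta$, either some $\eta'\approx\eta$ has the same $m$-prefix as $\zeta$, or some $g\in G^0_\eta$ with $|g|\le C(m)$ moves the $C(m)$-prefix of $\zeta$.
\item If $P\ne\emptyset$, there is $n_0$ such that the second alternative holds whenever the common prefix of $\eta$ and $\zeta$ has length exactly $m-1\ge n_0$.
\end{enumerate}
\end{lem}
\begin{proof}
The closure $\overline G$ of $G$ is a compact group acting transitively on $S^\N$, so its orbit maps are open. Suppose that $G^0_\eta$ fixes $\zeta$. For $g\in G$ let $F$ be the interior of its fixed set, and put
\[U=\{\gamma\in\overline G:\gamma\eta\in F\},\qquad U'=\{\gamma\in\overline G:\gamma\zeta\in F\}.\]
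Then $g$ fixes $\gamma\zeta$ for $\gamma\in U\cap G$, hence for all $\gamma\in U$. As $U\zeta$ is open, $U\subseteq U'$. These open sets have the same Haar measure, so $U$ is dense in $U'$. Hence $g$ fixes the open set $U'\eta$ pointwise, and $U=U'$. We have shown that $\gamma\eta\approx\gamma\zeta$ for all $\gamma\in\overline G$.

In particular $\approx$ is $\overline G$-invariant. The pairs failing the first alternative thus form a compact set, the $\overline G$-orbit of $\{\eta_0\}\times(\text{a union of cylinders})$. For each such pair some $g\in G^0_\eta$ moves $\zeta$, and this is an open condition. Compactness gives (1).

Let $\eta\in P$ be witnessed by the limit of the graphs $\Gamma(\gamma_i\eta)$; by openness we may take $\gamma_i\to1$. If $\eta'\approx\eta$, the graphs $\Gamma(\gamma_i\eta')$ are the same, so $\eta'\in P$. The class of $\eta$ is therefore finite, and its members have distinct $n_0$-prefixes for some $n_0$. By invariance this holds for every class, which gives (2).
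\end{proof}

\subsection{Zones and hubs}
Call the periodic rays of $P$ \emph{special}. Replace $S$ by a power so that the special rays are constant, every ray of $P$ is special from its second letter on, $\lambda\ge2r_1$, and for special $s^\infty$ every sequence $(g|_{s^m})_m$ is eventually constant. A vertex is \emph{$n$-special} if its $n$-prefix is that of a special ray.

\begin{lem}\label{lem:special}
Given $R$, the following hold for all large $n$. Let $x$ be $n$-special with prefix $s^n$, and let $|g|\le R$. Then $gx$ is $n$-special if and only if $g(s^\infty)$ is special, and in that case $gx=hx$ for some $h\in N$ with $h|_s=h$. If $x$ is $(n+1)$-special, then $gx\mapsto g\sigma x$ is an isomorphism from $B(x,R)$ to $B(\sigma x,R)$.
\end{lem}
\begin{proof}
The first equivalence holds because there are finitely many $g$. Let $h=g|_{s^m}$ for all large $m$. If $g(s^\infty)$ is constant, then $g$ and $h$ agree on the cylinder $s^mS^\N$. For arbitrary $g$ of bounded length, each of $gx=x$ and $g\sigma x=\sigma x$ says that $g$ fixes $s^m$ and $h$ fixes $\sigma^{m+1}x$.
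\end{proof}

So the $n$-special vertices fall into far apart \emph{clusters} of diameter at most $1$. If one vertex of a cluster is $j$-special for some $j\ge n$, then all are. The \emph{zone} of a cluster is its $r$-neighbourhood together with the finite components of the complement. The \emph{closed zone} also includes the neighbours of the zone. It lies within $r_1$ of each vertex of the cluster, so its $\sigma$-image has diameter at most $1$.

Consider $\Lambda=\Gamma(s^\infty)$ for a special ray, with base point $o$. It is its own next level, so $\sigma$ maps $\Lambda$ to itself. Let $Z$ be the zone of the vertices with special address. The complement of $Z$ has finitely many components, all infinite. For each component $U$, lifts show that $\sigma^{-1}U$ lies in a single component. The resulting map on components is onto, hence a permutation. After passing to a further power of $S$ it is the identity:
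\begin{equation}\label{eq:side}
\text{every $y\in\Lambda\setminus Z$ is joined to its children by paths outside $Z$.}
\end{equation}
We also take $\#S$ so large that no fibre of $\sigma$ is covered by zones and two balls of radius $r_1$. This is possible because at most $\#P\cdot\#N$ zones meet a fibre. The alphabet is now fixed.

Let $b$ bound the lengths of the lifts, by one level, of simple paths of diameter at most $2r_1$. Put $r_2=b+3r_1$. For each $g$ with $|g|\le b^2$ and $\sigma(go)\notin Z$, fix a path from $go$ to $\sigma(go)$ as in~\eqref{eq:side}, and let $b'$ bound their lengths. Finally fix $n$ such that, for $R=10(b^2+b'+r_2+\ell(r_1))$, Lemma~\ref{lem:special} holds from $n-1$ on, and the closed paths of length at most $2R+1$ at $o$ have labels acting trivially on $s^nS^\N$.

From now on zones are those of $n$-special clusters in germ towers. A vertex in no zone is a \emph{hub}. A vertex is a hub exactly when some path leads from it to distance at least $r_1$ from the $n$-special vertices without coming within $r$ of them. This depends only on its $n$-prefix.

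Below each zone of level $k+1$ lies exactly one $(n+1)$-special zone of level $k$, and Lemma~\ref{lem:special} identifies the two closed zones. A maximal chain of such zones is a \emph{pinch}. Copying the chosen paths from $\Lambda$ gives:
\begin{itemize}
\item[(S)] Let $x$ be $(n+1)$-special with letter $s$, let $|g|\le b^2$, and let $\sigma(gx)$ be a hub. Then one word of length at most $b'$, depending only on $s$ and $g$, spells a path of hubs from $gx$ to $g|_sx$, and a path of hubs from $g\sigma x$ to $\sigma(gx)$.
\end{itemize}

For $j\ge n$ let $O^k_j$ be $\Gamma^k$ minus its $j$-special zones. Define $\rho\colon O^k_{j+1}\to O^{k+1}_j$ as follows. If $\sigma v\in O^{k+1}_j$, put $\rho v=\sigma v$. Otherwise $v=gx$ with $x$ $(j+1)$-special and $|g|\le b$, and we put $\rho v=g\sigma x$. By Lemma~\ref{lem:special} and (S), the images of adjacent vertices are joined by a path of length at most $b'+1$ in $O^{k+1}_j$.

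Each path $\pi$ in $O^k_{j+1}$ thus has a \emph{projection} $\rho\pi$ in $O^{k+1}_j$. In particular paths of hubs project to paths of hubs. By Lemma~\ref{lem:basic}(1) there is a constant $R_1$ such that any iterated projection $\rho^m\pi$ stays within $R_1$ of $\sigma^m\pi$, and so do corresponding ends. By (S), applied to a lift of $g$, every hub $v$ is joined to a child of $\rho v$ by a path of hubs of length at most $b'$.

\begin{lem}\label{lem:long}
If $J$ is not finitely ramified, every germ graph contains paths of hubs of arbitrarily large diameter.
\end{lem}
\begin{proof}
Apply Lemma~\ref{lem:wide} to a germ tower having the given graph as level $m$. The number of vertices over $B(y,R)$ that lie in $(m+n)$-special zones is bounded independently of $m$. For large $M$ one of the paths therefore lies in $O^0_{m+n}$. Project it $m$ times.
\end{proof}

Call a vertex \emph{good} if it is at distance more than $r_2$ from all $n$-special vertices. Call two paths from the same vertex \emph{$L$-equivalent} if their labels agree on the cylinder of its $L$-prefix. Their words then have a common endpoint from any vertex with that prefix, in any tower.

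\begin{lem}\label{lem:detour}
There is $L$ with the following property. Let $v$ be a good vertex of a germ graph. Every path of length at most $b$ with ends outside $B(v,r_1)$ is $L$-equivalent to a path of length at most $L$ avoiding $B(v,r)$.
\end{lem}
\begin{proof}
Otherwise take counterexamples with $L\to\infty$ and pass to a limit $(\Gamma,v)$, with address $\eta$. No sibling of $v$ is $n$-special, so $\eta\notin P$. Both ends of the path therefore lie in the unique infinite component $U$ of $\Gamma\setminus B(v,r)$.

Let $\widetilde U$ be the preimage of $U$ under the finite covering $\Gamma(\eta)\to\Gamma$. It has finite complement, and each of its components covers $U$. If $\Gamma(\eta)$ has one end, $\widetilde U$ is connected. If not, $\eta$ ends in a special ray by Lemma~\ref{lem:P}, so some vertex of $\Gamma$ has special address. This vertex lies in $U$, as $v$ is good. Its preimages are pairwise adjacent by Lemma~\ref{lem:special}, so again $\widetilde U$ is connected.

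Pull the path back to $\Gamma(\eta)$ and join its ends inside $\widetilde U$. The new label has the same germ as the old one, so it works for all but finitely many of the counterexamples.
\end{proof}
We enlarge $L$ so that $L\ge b'+2r_2$.

\subsection{Wires}
Fix a regular ray $\xi$ whose orbit contains no eventually constant ray. We call its tower the \emph{model}. All its pinches are finite.

A \emph{wire} $W$ is born at some level of the model, and consists of a set $W^k\subseteq\Gamma^k$ for that level and for each lower one. There are two kinds. Every hub has its \emph{own wire}, born as the set of hubs adjacent to it. Every vertex of the top closed zone of a pinch has a \emph{certificate}, born as that closed zone.

\begin{lem}\label{lem:wires}
The wires can be constructed, and distributed among finitely many \emph{channels}, so that the following hold.
\begin{enumerate}
\item Distinct wires of one channel contain no adjacent vertices. A wire contains every zone that it meets. A certificate contains all the closed zones of its pinch.
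\item Among the children of the vertices of $W^{k+1}$, certain elements of $W^k$ are called \emph{safe} for $W$. All $n$-special children are safe, and all children of a hub are safe for its own wire. A vertex lying in two wires has a hub child safe for both.
\item If a simple path of diameter at most $2r_1$ in $W^{k+1}$ has a lift with safe ends, then this lift is $L$-equivalent to a path of length at most $L$ in $W^k$.
\end{enumerate}
\end{lem}
\begin{proof}
\emph{Channels.} Suppose that neither $v$ nor $\sigma v$ is good. By Lemma~\ref{lem:special} the zones near them belong to one pinch. Since pinches are finite, every vertex has a lowest good ancestor, possibly itself, which we call its \emph{owner}. The other vertices with a given owner lie within $r_2$ of the clusters of boundedly many pinches, namely those passing near its children. The owner of a wire is that of the vertex that gave birth to it.

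Let $p$ be a large constant. Sort the good vertices into finitely many \emph{classes}, subject to this rule: if $v$ is good of level $i$, and $u\ne v$ has level $l\in[i,i+p]$ and lies within $30L$ of $\sigma^{l-i}v$, then $v$ and the owner of $u$ have different classes. Each good vertex has boundedly many constraints with vertices of the same or higher level. So a greedy choice from the top works on finite sets, and compactness does the rest.

Give the wires of each owner distinct indices, except that own wires born near the same pinch, at distinct levels congruent modulo $p$, may share an index. Boundedly many indices suffice. The channel of a wire is the pair formed by the class of its owner and its index.

\emph{Construction.} A \emph{hole} of $W$ is a good vertex in the class of its owner. To obtain $W^k$, take the $\sigma$-preimage of the $c$-neighbourhood of $W^{k+1}$. Add $B(v,2L)$ for each hole $v$ such that $B(v,r)$ meets this set. Then add all zones met, and finally remove $B(v,r)$ for every hole $v$. A child is safe if it is at distance more than $r_1$ from all holes.

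Holes of one class and level are more than $30L$ apart. They are far from closed zones, and from the children of the vertex where $W$ was born. Together with Lemma~\ref{lem:detour} and our choice of $\#S$, this gives everything but the first sentence of (1).

\emph{Separation.} For $x\in W^k$ there is $x'\in W^{k+1}$ with $d(\sigma x,x')\le4L$, and even with $d(\sigma x,x')\le c+1$ unless $x$ is within $3L$ of a hole. Iterating, $\sigma^{l-k}x$ is always within $8L$ of $W^l$. For large $p$ it is within $c+2$ of $W^l$, unless it is within $11L$ of the ancestor of a hole of level in $[l-p,l-1]$. The rule on classes therefore gives the following. If the owner of a vertex $u$ of level $l$ is a hole of $W$, then inside $B(u,19L)$ all the sets $\sigma^{l-k}W^k$ stay within $c+2$ of $W^l$.

In particular a wire stays over the $(c+2)$-neighbourhood of its birth set, and hence over the ball of radius $c+3$ about its owner.

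Let $W,W'$ share a channel. Suppose first that they have distinct owners $v,v'$, with $v'$ of level $l$ and $v$ not lower. If $W$ is born above level $l$, then $W^l$ misses $B(v',r)$. So from level $l$ down, $W$ stays over vertices at distance at least $c+5$ from $v'$, and is never adjacent to $W'$. If not, $W$ is born at or below a vertex of level $l$ owned by $v$, which is more than $30L$ from $v'$.

If the owners coincide, the two wires are born near one pinch, at least $p$ levels apart. At the birth level of the upper wire, the lower one lies over the $1$-neighbourhood of the cluster. The upper one stays over vertices at distance at least $c+5$ from the cluster.
\end{proof}

We place \emph{tests} at the hubs of the model. Each has a type and names two channels. At a hub $v$, its own wire is tested against the own wire of each hub $av$ (type $a\in N$), and against that of $\sigma v$ if $\sigma v$ is a hub (type $\uparrow$). If $v$ is in a closed zone, let $\chi(v)$ be the channel of the certificate of the corresponding top vertex. If such a $v$ is a hub, its own wire is also tested against this certificate (type $\diamond$). Every test at a hub is repeated at a hub child safe for both wires, and so on down to level $0$. For each hub $y$ of positive level in a wire of channel $i$, choose a safe hub child $c_i(y)$.

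\subsection{The tileset}
Fix $n'\in\N$. A \emph{hub tileset} $\Psi$ consists of a finite set of colours, each displaying a word of $S^{n'}$; a subset of colours allowed on level $0$; and the allowed pairs of colours for hubs $(v,av)$, $a\in N$, and for hubs $(v,\sigma v)$. A \emph{$\Psi$-tiling} colours the hubs according to these rules, with each colour displaying the $n'$-prefix of its hub.

\begin{prop}\label{prop:sim}
From $\Psi$ one can compute a tileset $\Theta$ with the following properties. If the model has a $\Psi$-tiling, then $\Theta$ tiles $\Gamma_\xi$. If $\Theta$ tiles $\Gamma_\xi$, then for every $K$ the levels $0,\dots,K$ of some germ tower have a $\Psi$-tiling.
\end{prop}
The proof occupies this subsection and the next two. Put $n_2=\max(n_0,j(4c+5))$, with $n_0=0$ if $P=\emptyset$. Choose $n_1>\max(n,n',n_2,L)$. Two larger constants $q$ and $D$ will be chosen in~\S\ref{ss:faults}. None of these depends on $\Psi$.

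\emph{Tags.} In each $D$-special cluster of the model choose a vertex, and a ball around it called its \emph{cone}. By Lemma~\ref{lem:special} the cones can be disjoint and have a common radius that tends to infinity with $D$. The \emph{position} of a vertex or zone in a cone is the isomorphism type of the cone, with its centre, labels and $D$-prefixes, and with that vertex or zone marked.

Give each zone a \emph{tag}, consisting of a counter in $\Z/q$ and a list of $q$ positions. A $D$-special zone has the same tag as the zone $D-n$ levels above it in its pinch. Any other zone whose closed zone lies in a cone has the tag \emph{derived} from that of the central zone: add $1$ to the counter, append the zone's own position to the list, and drop the first entry. These dependencies have no cycles, so tags exist by compactness.

\emph{Records.} The \emph{description} of a vertex $v$ of the model lists:
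\begin{itemize}
\item its $D$-prefix, called its \emph{word}, and its level modulo $D-n$;
\item in a cone, its position and the tag of the central zone;
\item in a closed zone, the tag of that zone and $\chi(v)$;
\item for a hub, the channels of the wires containing it, which of these contain the adjacent zone, and which is its own;
\item for a hub, its tests, and the first letters of the children $c_i(v)$ and of the children at which its tests are repeated.
\end{itemize}
The \emph{record} of $v$ lists the descriptions of $gv$ and of $\sigma(gv)$ for all $|g|\le2L$. Finitely many records occur in the model, and we use no others. Two records are \emph{$a$-compatible} if they occur at some $v$ and $av$, and \emph{$\uparrow$-compatible} if they occur at hubs $v$ and $\sigma v$. A record is \emph{exempt} if it occurs at a hub adjacent to a $D$-special zone.

\emph{Circuits.} A \emph{value} is either a record paired with a $\Psi$-colour displaying the beginning of its word, or a \emph{table}, which has one record for each residue modulo $D-n$. A test of type $a$ or $\uparrow$ requires that the two values be pairs, with compatible records and with colours allowed by $\Psi$. A test of type $\diamond$ requires a pair and a table, and compares the record of the pair with the table entry for its residue. The two records must be equal, except that an exempt record need only have the same zone tag as the entry.

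Suppose that the hubs of a level carry descriptions. A \emph{solution} assigns a value $\val_i$, for each channel $i$, to each hub and each zone, so that:
\begin{itemize}
\item[(C1)] $\val_i(v)=\val_i(v')$ for adjacent hubs that both list $i$;
\item[(C2)] $\val_i(v)=\val_i(Z)$ if $v$ lists $i$ as containing the adjacent zone $Z$;
\item[(C3)] all tests listed at a hub hold for its values.
\end{itemize}
We call a zone $Z$ \emph{certified} if the channels $\chi(v)$ listed at its adjacent hubs extend to a map $\chi$ on the closed zone with this property: along every $a$-edge $(v,av)$ touching $Z$, the values $\val_{\chi(v)}(Z)$ and $\val_{\chi(av)}(Z)$ are tables whose corresponding entries are $a$-compatible and have equal zone tags.

A colour of $\Theta$ consists of a record with residue $0$, a value for each channel and, at hubs, a $\Psi$-colour allowed on level $0$. Hubs and zones are recognized from the words. The rules are as follows. Records are compatible along all edges, and $\Psi$ holds between hubs. Values are constant on zones and form a solution. The own channel of a hub carries its record and $\Psi$-colour. Every zone is certified by the map $\chi$ of its descriptions. Each of these rules concerns one vertex or one edge.

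Suppose that the model has a $\Psi$-tiling. Let the own wire of a hub carry its record and colour. Let the certificate of a vertex carry the table whose entry for a residue is the record of the corresponding vertex at the highest level of the pinch with that residue, or at level $0$ if there is none. At lower levels with that residue the zone is $D$-special and has the same tag. So all tests hold. Give unused channels a fixed value. By Lemma~\ref{lem:wires}(1) this is a $\Theta$-tiling.

Conversely, let a $\Theta$-tiling be given. We prove by induction on $k$ that, for a suitable germ tower, the levels up to $k$ have a $\Psi$-tiling and:
\begin{itemize}
\item[(H$_k$)] The hubs of $\Gamma^k$ carry records with residue $k$, compatible along edges between hubs, whose words give the first $n_1$ letters of the address correctly. There is a solution in which each own channel carries the record and colour of its hub, and each zone is certified.
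\end{itemize}
On level $0$ the words form an equivariant map $\Gamma(\xi)\to S^D$. If $D\ge C(n_1)$, Lemma~\ref{lem:rigid}(1) gives $\eta\approx\xi$ that begins with the first $n_1$ letters of the word at the base point. The germ tower of $\eta$ satisfies (H$_0$). We call this operation \emph{rebasing}.

\subsection{Faults}\label{ss:faults}
Assume (H$_k$). Give each vertex $v$ of a zone $Z$ the record found at residue $k$ in $\val_{\chi(v)}(Z)$. By the tests of type $\diamond$, all records on the closed zone have the same zone tag, which we call the tag of $Z$.

Call $Z$ \emph{faulty} if the record of some adjacent hub differs from its table entry. Choose such a hub $v$; its record is exempt. Let $t(Z)\ge n_1$ be the length of the common prefix of its word and its address. Then $Z$ is $t(Z)$-special.

Records are compatible along all edges that do not touch a faulty zone. Consequently:
\begin{itemize}
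\item[($*$)] Let $v$ carry the record of the model vertex $\hat v$. Take a path from $v$ avoiding the faulty zones, and the path from $\hat v$ with the same edge labels. Corresponding vertices have the same words. They have the same positions and central tags as long as the second path has stayed in one cone. For the first $2L$ steps, their records give the same descriptions of the vertex and of its parent.
\end{itemize}

\begin{lem}\label{lem:branch}
There is a constant $C$ such that the following holds for every $j^*$, if $D$ is large enough in terms of $j^*$. For each faulty zone $Z$ with $t=t(Z)<j^*$, there are two faulty zones whose tags are derived from that of $Z$ by appending different positions, and whose $\sigma^t$-images are within $C$ of $\sigma^tZ$.
\end{lem}
\begin{proof}
The chosen hub $v$ has the record of a model hub $\hat v$ adjacent to the central zone $\hat Z$ of a cone. Let $Y$ be any other zone of that level. We construct a path from $\hat v$ in the cone, avoiding $\hat Z\cup Y$, whose copy from $v$ meets a faulty zone and has $\sigma^t$-image of bounded diameter.

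This suffices. The two paths have the same $n$-prefixes, so they enter zones simultaneously. By ($*$), the first faulty zone met has its tag derived from that of $Z$, using the position of a zone other than $Y$. We then repeat with that zone as $Y$.

The component of $\hat v$ outside $\hat Z\cup Y$ is infinite. Otherwise it would have at most $\ell(r_1)$ vertices, too few to reach $Y$, and would be a finite component outside $\hat Z$. Put $m=t-n_2\ge1$ and $C'=C(n_2+1)$. Choose $z\in\sigma^m\hat Z$ and $y\in\sigma^mY$. Follow an infinite simple path from $\hat v$, outside $\hat Z\cup Y$, until its $\sigma^m$-image is first farther than $C'+c+1$ from both $y$ and $z$. This image has bounded diameter.

Let $E=B(y,c+1)\cup B(z,c+1)$. Go along the path. Whenever it is at a vertex not over $E$, jump to its last visit to the same fibre of $\sigma^m$, replace the part skipped by a lift, and take the next edge. These lifts avoid $\hat Z\cup Y$. The new path consists of boundedly many lifts, single edges, and stretches over $E$. Components of $E$ have diameter at most $4c+5$. By Lemma~\ref{lem:basic}(2,3), all partial products of its label have sections of bounded length at the common $t$-prefix of $v$ and $\hat v$.

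Suppose that the copy from $v$ has met no faulty zone so far. The addresses of the two endpoints have a common prefix of length exactly $t$. Apply Lemma~\ref{lem:rigid}(2) to their $\sigma^m$-images $\eta$ (in our tower) and $\zeta$ (in the model). We get $h\in G^0_\eta$ with $|h|\le C'$ that moves the $C'$-prefix of $\zeta$. Append a lift of $h$ that returns to the same $m$-prefix. In the model it avoids $\hat Z\cup Y$, and it changes the word if $D\ge j^*+C'$. Its copy is a closed path, so by ($*$) it meets a faulty zone.

The diameter of the whole model path is bounded in terms of $j^*$. For large $D$ it lies in the cone, together with the closed zones that it meets.
\end{proof}

\begin{lem}\label{lem:deep}
Given $j_1$, the constants $q$ and $D$ can be chosen so that $t(Z)\ge j_1$ for every faulty zone $Z$.
\end{lem}
\begin{proof}
We shall choose $j^*\ge j_1$, then $q$, then $D$. Suppose that $t(Z)<j_1$. Grow a binary tree of faulty zones from $Z$ by Lemma~\ref{lem:branch}, stopping at nodes with $t\ge j^*$ and at depth $q-1$. Nodes of different depths have different counters, and different nodes of equal depth have different lists. So all nodes are distinct zones.

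A node of depth $m$ whose proper ancestors have $t<j$ has $\sigma^j$-image within $(C+1)m$ of $\sigma^jZ$. A fibre of $\sigma^{j^*}$ contains at most $\#P$ vertices that are $j^*$-special. By polynomial growth there are thus constants $C'',d$, independent of $j^*$, such that depth $m\ge1$ has at most $C''m^d$ nodes with $t\ge j^*$, and at most $C''\#S^{j^*}m^d$ nodes in all.

Choose $m_0$ with $\sum_{m>m_0}C''m^d2^{-m}<1/4$. By Lemma~\ref{lem:special}, choose $j_1<j_2<\dots<j_M=j^*$, with $M=2^{m_0+1}+1$, such that at most one $j_{i+1}$-special zone has its $\sigma^{j_i}$-image within $(C+1)m_0$ of that of any given zone. Choose $q>m_0$ with $C''\#S^{j^*}q^d2^{1-q}<1/4$.

Descend from the root by fair coin tosses. With probability more than $1/2$ we reach a node with $t\ge j^*$ within $m_0$ steps. There are fewer than $M-1$ nodes of depth at most $m_0$, so some interval $[j_i,j_{i+1})$ contains none of their values of $t$. On each of the descents just counted, the first node with $t\ge j_i$ is therefore $j_{i+1}$-special. By the choice of $j_{i+1}$ it is always the same node. But it is not the root, so it is visited with probability at most $1/2$.
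\end{proof}

We take $j_1>n$ so large that distinct $j_1$-special zones are more than $10(L+C(n_1+1))$ apart, and we also require $D\ge C(n_1),C(n_1+1),n_1+1$. This fixes $\Theta$.

\subsection{The next level}
We first show that the words on $\Gamma^k$ may be assumed to give $n_1+1$ letters correctly.

If $P=\emptyset$ there are no zones, and the words form an equivariant map on all of $\Gamma^k$. We rebase at level $k$. This changes neither the levels up to $k$ nor their $n_1$-prefixes.

If $P\ne\emptyset$, suppose that a hub has exactly $n_1$ correct letters. At most one faulty zone is nearby, and its complement has no finite component. So we can walk, avoiding faulty zones, to a vertex farther than $C(n_1+1)$ from all of them. It too has exactly $n_1$ correct letters. Lemma~\ref{lem:rigid}(2) gives a short closed path there that changes the word, contradicting ($*$).

Every faulty zone lies below a zone of $\Gamma^{k+1}$. Hence lifts of edges between hubs avoid faulty zones. By ($*$), all children of a hub $y\in\Gamma^{k+1}$ give the same description of their parent, which we assign to $y$. It has $n_1$ correct letters. Likewise, hubs $y$ and $ay$ receive the descriptions of some model hubs $\hat y$ and $a\hat y$. Put $\val_i(y)=\val_i(c_i(y))$ for the channels listed at $y$, and give each zone the values of the zone below it.

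We claim that this is a solution. Let $v=c_i(y)$. It is enough to show that $\val_i$ is the same at $v$ and at each of the following targets:
\begin{itemize}
\item $c_i(y')$, for an adjacent hub $y'$ listing $i$;
\item a special vertex of the zone below the zone adjacent to $y$, if $y$ lists $i$ for that zone;
\item a child at which a test of $y$ involving $i$ is repeated;
\item every hub child of $y$, if $i$ is the own channel of $y$.
\end{itemize}
The record of $v$ occurs at a model vertex $\hat v=c_i(\hat y)$. There the target is the end of a lift $\pi$ as in Lemma~\ref{lem:wires}(3), and $\pi$ is $L$-equivalent to a path $\pi'$ in the wire. Copy both paths from $v$. Since $n_1\ge L$, both copies end at the target.

If the copy of $\pi'$ avoids faulty zones, then $\val_i$ is constant along it by ($*$), (C1) and (C2). Otherwise it meets exactly one faulty zone $Y$, and its part up to the first entry gives $\val_i(v)=\val_i(Y)$. If the target is in $Y$ we are done. If not, the copy of $\pi$ avoids faulty zones. Follow it, then follow $\pi'$ backwards until it reaches $Y$. By ($*$) again, the value at the target is $\val_i(Y)$. This proves the claim.

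Define the record and $\Psi$-colour of $y$ to be the value of its own channel. The tests of type $\uparrow$ at its children show that this is a pair, that its record contains the description assigned to $y$, and that $\Psi$ holds between the two levels. The tests of type $a$ give compatibility and $\Psi$ on level $k+1$.

Finally let $y$ be a hub adjacent to a zone, with cluster containing $\sigma x$ for some $(n+1)$-special $x$. Take a child $gx$ of $y$ with $|g|\le b$. The hub of level $k$ corresponding to $y$ is $g|_sx$, and (S) joins it to $gx$. In the model $\chi$ agrees at corresponding vertices, so by ($*$) it agrees at $y$ and $g|_sx$. The zone is therefore certified, because the one below it is. This proves (H$_{k+1}$) and Proposition~\ref{prop:sim}.\qed

\subsection{Post's correspondence problem}
Given finitely many pairs $(u_i,w_i)$ of non-empty words over $\{1,2\}$, it is undecidable whether some infinite sequence $i_0,i_1,\dots$ satisfies $u_{i_0}u_{i_1}\cdots=w_{i_0}w_{i_1}\cdots$~\cite{Ru}. We also use Assouad's theorem: all sufficiently small powers of a doubling quasi-metric embed bi-Lipschitzly in a Euclidean space; see~\cite{As} and~\cite[Chapters~12 and~14]{He}.

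\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Theorem~\ref{thm:A} and Lemma~\ref{lem:3conn}, it remains to prove undecidability when $J$ is not finitely ramified. We may take $\xi$ to be the ray of the model.

\emph{Coordinates.} For distinct $x,x'\in\Gamma^0$ let $\kappa(x,x')$ be the least $k$ such that $\sigma^kx$ and $\sigma^kx'$ are adjacent. By Lemma~\ref{lem:basic}(1), $2^\kappa$ is a quasi-metric. It is doubling, since a ball of radius $2^k$ is a union of boundedly many fibres of $\sigma^{k-1}$. So there are a rational $\theta>1$ and $f\colon\Gamma^0\to\R^e$ with $\|f(x)-f(x')\|$ comparable to $\theta^{\kappa(x,x')}$. We use supremum norms.

For $v\in\Gamma^k$ put $U(v)=\theta^{-k}f(x)$, for some $x\in\sigma^{-k}(v)$. Then $U(v)-U(av)$ and $U(v)-\theta U(\sigma v)$ are bounded, and $\|U(v)-U(v')\|$ tends to infinity with $d(v,v')$, uniformly in $k$.

Write $[u]$ for the integer with base-$4$ expansion $u$, and put
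\[M_i(U,A,B)=\theta\bigl(U,\ 4^{-|u_i|}([u_i]U+A),\ 4^{-|w_i|}([w_i]U+B)\bigr).\]
This linear map has norm $\theta$. Given a sequence $(i_k)$, let $\alpha_k=0.u_{i_k}u_{i_{k+1}}\cdots$ and $\beta_k=0.w_{i_k}w_{i_{k+1}}\cdots$ in base $4$. For $v$ of level $k$ let $F(v)\in\Z^{3e}$ be the integer part of $(U(v),\alpha_kU(v),\beta_kU(v))$. There is $C_1$, independent of the pairs, such that
\begin{equation}\label{eq:F}
\|F(av)-F(v)\|\le C_1,\qquad\|F(v)-M_{i_k}F(\sigma v)\|\le C_1.
\end{equation}
Put $C_2=2(b'+1)C_1$ and $T=1+C_2/(\theta-1)$. Choose $R_2$ such that the first components of $F$ differ by at least $T$ at vertices at least $R_2$ apart. Let $n'=j(R_2+2R_1)$, and let $R_3$ bound the size of balls of radius $R_2+3R_1+1$.

\emph{The hub tileset.} Let $h$ be a common denominator of the $M_i$, and let $Q$ be an integer exceeding $10h\theta C_1(R_3+b'+2)$. A colour of $\Psi$ consists of an $n'$-prefix, an index $i$, and a vector $F$ modulo $Q$. The rules are:
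\begin{enumerate}
\item Adjacent hubs have the same index, and their difference of $F$ has a representative of norm at most $C_1$. For a path $\pi$ of hubs, $\Delta(\pi)$ denotes the sum of these representatives.
\item If $v$ has index $i$ and $\sigma v$ is a hub, then $hF(v)-hM_iF(\sigma v)$ has a representative of norm at most $hC_1$.
\item On level $0$ the second and third components of $F$ agree.
\item If a path $\pi$ of hubs has length at most $R_3$, and the $n'$-prefixes of its ends are at least $R_2$ apart in $\Gamma_{n'}$, then the first component of $\Delta(\pi)$ has norm at least $T$.
\end{enumerate}
The last rule becomes a rule on edges once each hub also stores the colours along the short paths of hubs issuing from it. If Post's problem has a solution then $\alpha_0=\beta_0$, and by~\eqref{eq:F} the model has a $\Psi$-tiling.

\emph{Recovering a solution.} Suppose that, for every $K$, the levels up to $K$ of some germ tower have a $\Psi$-tiling. By Lemma~\ref{lem:long} take a path $\pi_0$ of hubs in $\Gamma^0$ with very large diameter. By Lemma~\ref{lem:basic}(3), the $n'$-prefixes along $\sigma^K\pi_0$ reach distance $R_2+2R_1$ from the initial one. Stop $\pi_0$ when this first happens, and put $\pi_k=\rho^k\pi_0$.

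By the same lemma, $\pi_K$ lies in a ball of radius $R_2+3R_1+1$. The prefixes of its ends are at least $R_2$ apart. Closed paths of length at most $R_3$ have $\Delta=0$, so erasing loops does not change $\Delta(\pi_K)$. Hence $\|\Delta(\pi_K)\|\le R_3C_1$, and by rule (4) its first component has norm at least $T$.

Let $i_k$ be the index along $\pi_k$, for $k<K$. For $v$ on $\pi_k$, follow a path of at most $b'$ edges between hubs to a child of $\rho v$. Rules (1) and (2) give a representative $h\,\epsilon(v)$ of $hF(v)-hM_{i_k}F(\rho v)$ with $\|\epsilon(v)\|\le C_2/2$. For an edge $\pi$ of $\pi_k$ from $v$ to $v'$ we have
\[\Delta(\pi)=M_{i_k}\Delta(\rho\pi)+\epsilon(v')-\epsilon(v).\]
Indeed, after multiplication by $h$ this holds modulo $Q$, and both sides have norm less than $Q/2$. Sum along $\pi_k$ and put $X_k=\theta^{k-K}\Delta(\pi_k)$. We get
\[\|X_k-\theta^{-1}M_{i_k}X_{k+1}\|\le C_2\theta^{k-K}.\]
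These errors add up to less than $C_2/(\theta-1)$. So the $X_k$ are bounded independently of $k$ and $K$, and the first component of $X_0$ has norm at least $1$.

Let $K\to\infty$ along a subsequence on which every $i_k$ and $X_k$ converges. The limits $X_k=(V,A_k,B_k)$ are bounded, with $V\ne0$, and satisfy $X_k=\theta^{-1}M_{i_k}X_{k+1}$. Hence $A_0=\alpha_0V$ and $B_0=\beta_0V$ for the limiting sequence $(i_k)$. Rule (3) gives $\alpha_0=\beta_0$. Base-$4$ expansions with digits $1$ and $2$ are unique, so $(i_k)$ is a solution.

By Proposition~\ref{prop:sim}, $\Theta$ tiles $\Gamma_\xi$ exactly when Post's problem has a solution.
\end{proof}

\end{document}
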